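\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\cl}{cl}

\title[Cup length is not audible]{Cup length is not audible: a short proof of a theorem of Lauret, Miatello and Rossetti}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $k\ge3$ and $n\ge 2k+1$ we write down two free actions of $\Z_2^k$ on the $n$-torus whose quotients are Sunada isospectral but have different cup lengths. Their rational cohomology rings are therefore not isomorphic, even as ungraded rings. For $n$ even, exactly one quotient is K\"ahler. This gives a short proof of a theorem of Lauret, Miatello and Rossetti, which required $n\ge 3\cdot2^{k-2}+1$ and, for the ungraded statement, $k\le5$.
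\end{abstract}

\maketitle

\section{Introduction}

Two subgroups $F,F'$ of a finite group $G$ are \emph{almost conjugate} if some bijection $F\to F'$ preserves $G$-conjugacy classes. If $G$ acts isometrically on a closed Riemannian manifold $X$, and $F,F'$ act freely, then $X/F$ and $X/F'$ are called \emph{Sunada isospectral}. A Bieberbach group is of \emph{diagonal type} if its translation lattice has an orthonormal basis in which the holonomy group is diagonal.

\subsection*{The known result}
Lauret, Miatello and Rossetti \cite[Theorem 3.3]{LMR} proved that for $k\ge3$ and $n\ge3\cdot2^{k-2}+1$ there are explicit Sunada isospectral flat $n$-manifolds $M,M'$ of diagonal type, with holonomy $\Z_2^k$, such that:
\begin{itemize}
\item their cohomology rings are not isomorphic as graded $\Q$-algebras;
\item if $k=3,4,5$, the rings are not isomorphic as ungraded $\Q$-algebras;
\item if $n$ is even, $M$ is K\"ahler and $M'$ is not.
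\end{itemize}
Theirs is the only proof I know. It develops a ``flip'' operation on representations of $\Z_2^k$ and proves a theorem on minimal generating sets of invariant exterior algebras. It then estimates the numbers of generators in degrees $4$, $5$ and $k+1$. Tenie \cite{Te} later found strongly isospectral hyperbolic $3$-manifolds with nonisomorphic rational cohomology rings; that result does not imply the theorem above.

\subsection*{What is new}
Cohomology has coefficients in any field of characteristic zero. The \emph{cup length} $\cl(N)$ of a closed connected manifold $N$ is the largest number of classes of positive degree with nonzero product. The ideal $H^{>0}(N)$ is exactly the set of nilpotent elements of $H^*(N)$. Hence \emph{$\cl(N)$ depends only on the ungraded ring $H^*(N)$}.

\begin{theorem}\label{main}
For all $k\ge3$ and $n\ge2k+1$ there are explicit $n$-dimensional Bieberbach groups $\Gamma,\Gamma'$ of diagonal type, with holonomy $\Z_2^k$, such that $M=\Gamma\backslash\R^n$ and $M'=\Gamma'\backslash\R^n$ have the following properties.
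\begin{enumerate}
\item $M$ and $M'$ are Sunada isospectral, hence strongly isospectral.
\item $\cl(M')<\cl(M)=\lfloor n/2\rfloor$. In particular, $H^*(M;\Q)$ and $H^*(M';\Q)$ are not isomorphic, even as ungraded rings.
\item If $n$ is even, $M$ is K\"ahler and $M'$ admits no K\"ahler structure.
\end{enumerate}
\end{theorem}

Since $2k\le3\cdot2^{k-2}$ for $k\ge 3$, this contains the theorem of \cite{LMR}. As there, both manifolds have first Betti number zero.

There are two simplifications. First, one inequality for the cup length replaces both the theory of generators and the counting, and it also gives the K\"ahler obstruction. Second, our two actions differ in only two coordinates, whatever $k$ is, so isospectrality reduces to a table with two rows. The complete proof occupies Sections~\ref{cup} and~\ref{constr}. Section~\ref{compl} shows that the range of even $n$ is optimal and answers the two questions in \cite[Remark 3.4]{LMR}.

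\subsection*{Sources of the ideas}
The linear parts of our first six coordinates are the classical pair of binary codes of length six with the same weight enumerator; see \cite{CS} and \cite[Example 2.4]{RSW}. For $k=3$, our holonomy representations and the exchange of two group elements in Step 2 are, up to relabelling, those of \cite{LMR}. That paper also excludes K\"ahler structures by the vanishing of products of degree-two classes; Lemma~\ref{lem} extends this idea to classes of all degrees. Testing conjugacy by counting reflections and half-turns is due to Miatello and Rossetti \cite{MR}. No result of these papers is used in the proof.

\subsection*{Standard facts used}
We need two general facts.

\emph{Sunada's theorem} \cite{Su,DG}. Sunada isospectral manifolds are strongly isospectral: every natural self-adjoint elliptic operator, such as the Hodge Laplacian on $p$-forms, has the same spectrum on both. (Each eigenspace $E$ on $X$ is a finite-dimensional representation of $G$. The multiplicity $\dim E^F$ is the average of its character over $F$, which equals the average over $F'$.)

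\emph{Transfer} \cite[Proposition 3G.1]{Ha}. If a finite group $F$ acts freely on a manifold $X$, pullback identifies $H^*(X/F)$ with the invariant subring $H^*(X)^F$.

\section{The cup length inequality}\label{cup}

Put $V=\F_2^k$ and $T^n=(\R/\Z)^n$. Suppose $V$ acts freely and isometrically on $T^n$, and that $x\in V$ has linear part
\[
\operatorname{diag}\big((-1)^{a_1(x)},\dots,(-1)^{a_n(x)}\big).
\]
We call the linear forms $a_1,\dots,a_n\colon V\to\F_2$ the \emph{weights} of $N=T^n/V$.

\begin{lemma}\label{lem}
Suppose that no weight is zero, and that exactly $d$ forms occur an odd number of times in the list $a_1,\dots,a_n$. Then
\begin{equation}\label{ineq}
\frac n2-\frac d2\;\le\;\cl(N)\;\le\;\frac n2-\frac d6 .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] if $d\le1$, then $\cl(N)=\lfloor n/2\rfloor$, and $N$ is K\"ahler when $n$ is even;
\item[(b)] if $d\ge4$, then $\cl(N)<\lfloor n/2\rfloor$, and $N$ admits no K\"ahler structure.
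\end{enumerate}
\end{lemma}

\begin{proof}
The ring $H^*(T^n)$ is the exterior algebra on the coordinate classes $e_1,\dots,e_n$, and $x$ multiplies $e_i$ by $(-1)^{a_i(x)}$. By transfer, $H^*(N)$ is spanned by the monomials $\bigwedge_{i\in I}e_i$ with $\sum_{i\in I}a_i=0$. None of these has degree one. Those of degree two correspond to pairs $\{i,j\}$ with $a_i=a_j$, and the largest number of disjoint such pairs is $(n-d)/2$. A product of monomials is nonzero exactly when their index sets are disjoint. This gives the lower bound.

By multilinearity, some product of $\ell=\cl(N)$ invariant monomials of positive degree is nonzero. If $p$ of them have degree two, then $2p+3(\ell-p)\le n$. Thus $3\ell\le n+p\le n+(n-d)/2$, which is the upper bound.

(a) Since $d\equiv n\pmod 2$, \eqref{ineq} gives $\cl(N)=\lfloor n/2\rfloor$. If $n$ is even, then $d=0$, so $\R^n$ splits into coordinate planes on each of which every linear part is $\pm\mathrm{Id}$. Rotation by $90^\circ$ in each plane descends to a parallel orthogonal complex structure on $N$, so $N$ is K\"ahler.

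(b) Here $\cl(N)\le n/2-2/3<\lfloor n/2\rfloor$. A K\"ahler class $\omega\in H^2(N;\R)$ would satisfy $\omega^{n/2}\ne0$, contradicting this bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{constr}

For $a,b\in\F_2$, let $(a;b)$ be the isometry $t\mapsto(-1)^at+b/2$ of $\R/\Z$. These isometries compose by adding their labels. There are three types: the identity $\mathsf I=(0;0)$, the half-turn $\mathsf H=(0;1)$, and the reflections $(1;0)$ and $(1;1)$, both said to be of type $\mathsf R$.

For $x=(x_1,\dots,x_k)\in V$, put $s=x_1+x_2$. Let $g_x$ act on the $n$ circle factors of $T^n$ by the following list:
\[
\begin{array}{lll}
\mathrm A:&(x_1;x_2),\ (x_2;x_3),\ (x_3;x_1),\\[2pt]
\mathrm B:&(x_1;0),\ (x_2;0),\ (x_3;0),\\[2pt]
\mathrm C:&(x_j;x_{j-1}),\ (x_j;x_{j-1}+s)&\text{for }4\le j\le k,\\[2pt]
\mathrm D:&(s;x_k)&\text{repeated } n-2k\ge1\text{ times.}
\end{array}
\]
Block C is empty when $k=3$. Define $g'_x$ by the same list, with B replaced by
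\[
\mathrm B':\quad(x_1;0),\ (x_1;0),\ (x_1+x_2+x_3;0).
\]
All labels are linear in $x$, so $g$ and $g'$ are actions of $V$. Let $M,M'$ be the quotients, and let $\Gamma,\Gamma'$ be the groups of all lifts of the maps $g_x$, respectively $g'_x$, to $\R^n$.

\subsection*{Step 1: both actions are free}
Suppose $g_x$ or $g'_x$ has a fixed point. Then none of its entries $(a;b)$ is a half-turn, so in every entry $a=0$ implies $b=0$. Block A gives $x_1=x_2=x_3$, so $s=0$. Block D then gives $x_k=0$, and block C, read downwards from $j=k$, gives $x_j=0$ for all $j\ge3$. Hence $x=0$.

Thus $\Gamma$ and $\Gamma'$ are Bieberbach groups. The forms $x_1,\dots,x_k$ occur as weights in A and C, so the linear part of $g_x$ or $g'_x$ determines $x$. Both groups therefore have translation lattice $\Z^n$ and diagonal holonomy group $\Z_2^k$.

\subsection*{Step 2: the actions are almost conjugate}
Let $G$ be the finite group of isometries of $T^n$ generated by coordinate permutations, sign changes and translations by $\frac14\Z^n$. It contains every $g_x$ and $g'_x$. Translation by $\frac14$ conjugates $(1;0)$ to $(1;1)$. So two lists are conjugate in $G$ whenever they have the same number of entries of each type.

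If $x_1=x_2$ or $x_1=x_3$, then $\mathrm B'$ is a permutation of B, so $g_x$ is conjugate to $g'_x$.

The remaining vectors come in pairs $u=(1,0,0,w)$ and $v=(0,1,1,w)$, with $w\in\F_2^{k-3}$. Both have $s=1$. Hence D consists of reflections, and the $j$th pair in C is $(x_j;0),(x_j;1)$ in some order. So C and D contribute the same numbers of each type at $u$ as at $v$. The other blocks have these types:
\[
\begin{array}{c|ccc}
&\mathrm A&\mathrm B&\mathrm B'\\ \hline
u&\mathsf{R\,I\,H}&\mathsf{R\,I\,I}&\mathsf{R\,R\,R}\\
v&\mathsf{H\,R\,R}&\mathsf{I\,R\,R}&\mathsf{I\,I\,I}
\end{array}
\]
In their first six entries, $g_u$ and $g'_v$ each have one half-turn and two reflections, while $g_v$ and $g'_u$ each have one half-turn and four reflections. Thus $g_u$ is conjugate to $g'_v$, and $g_v$ to $g'_u$.

We have a bijection $g(V)\to g'(V)$ that preserves conjugacy classes, which proves (1). (It preserves the counts of types, so the ``Sunada numbers'' used in \cite{LMR,MR} agree as well.)

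\subsection*{Step 3: the cup lengths differ}
The weights of $M$ are $x_1,\dots,x_k$, each twice, together with $n-2k$ copies of $x_1+x_2$. So $d\le1$. In $M'$, the four weights
\[
x_1,\quad x_2,\quad x_3,\quad x_1+x_2+x_3
\]
have multiplicities $3,1,1,1$. So $d\ge4$. No weight of either manifold is zero, and Lemma~\ref{lem} gives (2) and (3). \qed

\section{Three complements}\label{compl}

\subsection*{The range of even dimensions is optimal}
A closed flat $n$-manifold $N$ with holonomy $\Z_2^k$, $k\ge1$, can admit a K\"ahler structure only if $n\ge2k+2$. So Theorem~\ref{main} covers every even dimension in which (3) is possible.

To see this, diagonalize the holonomy representation over $\R$, with weights $a_1,\dots,a_n$, possibly zero. As in Lemma~\ref{lem}, $H^2(N;\R)$ is spanned by the $e_i\wedge e_j$ with $a_i=a_j$. If $\omega^{n/2}\neq0$ for some $\omega\in H^2(N;\R)$, the indices split into pairs of equal weight, so there are at most $n/2$ distinct weights. They span $V^*$, because the holonomy representation is faithful. If $n\le2k$, they must form a basis, so some $x$ has $a_i(x)=1$ for all $i$. The Bieberbach group then contains an isometry with linear part $-\mathrm{Id}$. Such an isometry has a fixed point, a contradiction.

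No optimality is claimed for the nonisomorphism of rings alone; compare the pair with $(n,k)=(7,4)$ in \cite[Example 4.1]{LMR}.

\subsection*{The original examples}
Remark 3.4(i) of \cite{LMR} asks for a proof that the manifolds constructed there have nonisomorphic ungraded cohomology rings for every $k\ge3$. Write $\chi_I(x)=(-1)^{\sum_{i\in I}x_i}$ for $I\subset\{1,\dots,k\}$, and put $q=n-3\cdot2^{k-2}$. The holonomy representations of those manifolds are
\[
\rho=2^{k-2}\chi_{\{1\}}+q\chi_{\{3\}}+2\sum_{2\in I,\,1\notin I}\chi_I,
\qquad
\rho'=2^{k-2}\chi_{\{1\}}+q\chi_{\{3\}}+\sum_{|I\cap\{1,2\}|=1}\chi_I .
\]
Neither contains the trivial character. For $\rho$ we have $d\le1$, and for $\rho'$ we have $d\ge2^{k-1}\ge4$. By Lemma~\ref{lem} the cup lengths differ for every $k\ge3$, which answers the question.

\subsection*{Large families}
Remark 3.4(ii) of \cite{LMR} asks for arbitrarily large strongly isospectral families with pairwise nonisomorphic cohomology rings. Take $M,M'$ from Theorem~\ref{main}. Following the product construction in \cite[Remark 2.11]{RSW}, put
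\[
N_i=M^i\times(M')^{r-i},\qquad 0\le i\le r.
\]
The groups $g(V)^i\times g'(V)^{r-i}$ are almost conjugate in $G^r$, so the $N_i$ are Sunada isospectral. Cup length is additive under products, since the K\"unneth theorem gives
\[
H^{>0}(X\times Y)^{\ell}=\sum_{a+b=\ell}H^{>0}(X)^a\otimes H^{>0}(Y)^b,
\]
where the zeroth power of an ideal is the whole ring. Hence the $r+1$ numbers $\cl(N_i)=i\cl(M)+(r-i)\cl(M')$ are distinct, and the rings $H^*(N_i;\Q)$ are pairwise nonisomorphic.

\end{document}
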